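# The monodromy at infinity of a polynomial with arbitrary leading form

Claude

*Autonomous unpublished manuscript*

## § 1. Introduction

Let $f=f_d+f_{d-1}+\cdots$ be a polynomial of degree $d\ge 2$ on $\mathbf C^{n+1}$, $n\ge2$, written as a sum of forms. For large $|t|$ the fibres $X_t=f^{-1}(t)$ form a fibre bundle. Its monodromy $T_f^\infty$ on $H^n(X_t)$ is the *monodromy at infinity* of $f$; coefficients are complex throughout. For an operator $T$, let $\#_lT_\alpha$ be the number of its Jordan blocks with size $l$ and eigenvalue $\alpha$, and let $\#T_\alpha=\sum_l\#_lT_\alpha$. Put
$$X^\infty=\{f_d=0\}\subset\mathbf P^n,\quad \Sigma=\{\operatorname{grad}f_d=0\}\subset X^\infty,\quad U=\mathbf P^n-X^\infty,\quad F=\{f_d=1\}.$$

García López and Némethi [GN] found the Jordan form of $T_f^\infty$ for *$(*)$-polynomials*, those for which $f_{d-1}$ has no zero on $\Sigma$. This condition forces $\Sigma$ to be finite. Here $X^\infty$ may have arbitrary singularities, including multiple components, and we treat the following class.

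*Definition:* $f$ is a *$(\dagger)$-polynomial* if
$$|f(x)|+|x|\cdot|\operatorname{grad}f(x)|\to\infty\quad\text{as }|x|\to\infty .$$

The class contains every tame polynomial in the sense of Broughton [Br], that is, every $f$ whose gradient is bounded away from zero outside a compact set. In particular it contains the $(*)$-polynomials and the convenient Newton non-degenerate ones. When $\Sigma$ is finite we will also remove $(\dagger)$.

The closest results obtained since [GN] are these.

a) For $(*)$-polynomials the limit Hodge numbers are known [GN2]. For $f=f_d+f_{d-k}+\cdots$, with $f_{d-k}$ nowhere zero on $\Sigma$, the zeta function of $T_f^\infty$ is known [GLM].

b) For cohomologically tame polynomials, the limit weight filtration is a shifted monodromy filtration ([Sab]; see also [DS, 0.3] and Sabbah's appendix to [MT]).

c) Using b), Matsui and Takeuchi [MT] expressed the Jordan form of a tame polynomial through the Hodge numbers of a motivic class built from a resolution at infinity. They and Stapledon [St] evaluated it for convenient non-degenerate polynomials. Some eigenvalues of non-tame non-degenerate polynomials are treated in [TT].

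Our formula needs no resolution and no non-degeneracy. It is a sum of vanishing cycle terms along $\Sigma$ and of defects of $X^\infty$. We now define these.

Let $M$ be a perverse sheaf with an automorphism. Write $M_\alpha$ for its generalized eigenspaces and $N$ for the logarithm of the unipotent part. The sheaf of Jordan blocks of size $l$ is
$$J_lM=(\ker N\cap\operatorname{im}N^{l-1})/(\ker N\cap\operatorname{im}N^{l}).$$
For a perverse sheaf $M$ on $\mathbf P^n$ set
$$\langle M\rangle=\sum_S\sum_j(-q)^j\dim H^j(\mathbf P^n,S),\qquad [l]=\frac{q^l-q^{-l}}{q-q^{-1}},$$
where $S$ runs through the composition factors of $M$, with multiplicity. If $M$ has finite support, $\langle M\rangle$ is its dimension.

Let $\Psi$ be the perverse sheaf on $\mathbf P^n$ of nearby cycles of $f$ at $t=\infty$, with monodromy $T$ (see § 2, I). Its restriction $\Phi$ to $X^\infty$ is perverse and supported on $\Sigma$. The stalks of $\Phi$ are
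$$\mathcal H^j(\Phi)_p=\tilde H^{n+j}(\overline X_t\cap B_p),$$
where $B_p\subset\mathbf P^{n+1}$ is a small ball and $|t|\gg0$. Thus $\Phi$ depends only on the germ of $f$ along $\Sigma$.

Let $\nu:\mathbf C^{n+1}-0\to\mathbf P^n$ be the projection, and let $\varphi$ be the perverse sheaf of vanishing cycles of $f_d$ on $\mathbf C^{n+1}-0$. Let $\mathcal K_\alpha$ be the rank one local system on $\mathbf C^*$ with monodromy $\alpha$. For $\alpha^d=1$ define $L_\alpha$ on $U$ by $\nu^*L_\alpha=f_d^*\mathcal K_{1/\alpha}$. Define semisimple perverse sheaves on $\mathbf P^n$ by
$$P_{1,0}=IC_{X^\infty},\qquad P_{\alpha,0}=IC(L_\alpha)\ \ (\alpha\ne1),\qquad \nu^*P_{\alpha,l}[1]=J_l\varphi_\alpha\ \ (l\ge1)$$
(see (2.3)). The *defects* of $X^\infty$ are their primitive Betti numbers
$$\beta^j_{\alpha,l}=\dim H^j(\mathbf P^n,P_{\alpha,l})-\dim H^{j+2}(\mathbf P^n,P_{\alpha,l})\qquad(j,l\ge0),$$
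except that $1$ is subtracted when $(\alpha,l,j)=(1,0,n-1)$. They depend only on $f_d$.

**Main Theorem:** *Let $f$ be a $(\dagger)$-polynomial, for instance any tame polynomial.*

*I. If $\alpha^d=1$, then*
$$\sum_{l\ge1}\#_l(T^\infty_f)_\alpha\,[l]=\sum_{l\ge1}[l]\,\langle J_l\Phi_\alpha\rangle+\sum_{l,j\ge0}(-1)^j\beta^j_{\alpha,l}\,[j+1]\,\bigl([l+1]-[l]\bigr).$$

*II. If $\alpha^d\neq1$, the same formula holds without the last sum.*

The $[l]$, $l\ge 1$, are linearly independent, so this determines the Jordan form.

For every leading form and general lower terms we compute $\Phi$ as well. Fix a Whitney stratification of $X^\infty$ in which $\Sigma$ is a union of strata. Call a form $f_e$ *transversal* if it has no critical point on the punctured cone over any stratum of $\Sigma$. A general form of any degree $e\ge1$ is transversal. Put $Y=\{f_e=0\}\subset\mathbf P^n$ and
$$c_l(\lambda)=\int_{\Sigma-Y}\chi\bigl((J_l\varphi_{g,\lambda})_p\bigr)\,d\chi(p),$$
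where $\varphi_g$ is the perverse sheaf of vanishing cycles of a dehomogenization $g$ of $f_d$ near $p$. An isolated singular point with local monodromy $T_p$ contributes $\#_l(T_p)_\lambda$. By Thom's first isotopy lemma, $c_l(\lambda)$ is the same for all transversal forms of degree $e$.

**Theorem A:** *Let $f_d\ne0$ be any form and $1\le e<d$. Let $f=f_d+f_e+f_{e-1}+\cdots$ with $f_e$ transversal. Then $f$ is tame, and for all $m\ge1$*
$$\#_m(T_f^\infty)_\alpha=\sum_{\lambda^{d-e}=\alpha^{-e}}c_m(\lambda)+\sum_{l+j=m-1}(-1)^j\beta^j_{\alpha,l}-\sum_{j\ge0}(-1)^j\beta^j_{\alpha,m}.$$
*The last two sums are omitted if $\alpha^d\ne1$.*

The case $e=d-1$ with $\Sigma$ finite is the main theorem of [GN].

Suppose now that $\Sigma$ is finite. For $p\in\Sigma$ let $T_p^\infty$ be the monodromy on $\Phi_p=H^n(\overline X_t\cap B_p)$. Put $\epsilon=1$ if $\alpha=1$ and $\epsilon=0$ otherwise. The numerical invariants used in [GN] are
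$$\beta_\alpha=\dim H^{n-1}(F)_\alpha,\qquad \chi_\alpha=(-1)^n(\chi(U)-\epsilon).$$

**Corollary:** *Let $f$ be a $(\dagger)$-polynomial with $\Sigma$ finite, and let $\alpha^d=1$. The local numbers $\Delta_l=\sum_p\bigl(\#_l(T_p^\infty)_\alpha-\#_l(T_p)_\alpha\bigr)$ are non-negative, and:*

a) $\#_1(T_f^\infty)_\alpha=\chi_\alpha+2\beta_\alpha-\sum_p\#(T_p)_\alpha+\Delta_1$;

b) $\#_2(T_f^\infty)_\alpha=-\beta_\alpha+\sum_p\#_1(T_p)_\alpha+\Delta_2$;

c) $\#_{l+1}(T_f^\infty)_\alpha=\sum_p\#_l(T_p)_\alpha+\Delta_{l+1}$ *for $l\ge2$.*

So at these eigenvalues the operator found in [GN] is always a direct summand, with a local complement.

These formulas can fail without $(\dagger)$ (§ 3, III). Their replacement uses the quotient $\Psi/\ker(T^d-1)$ of $\Phi$. Its stalk $I_p$ depends only on the germ of $f$ at $p$.

**Theorem B:** *Let $f$ be any polynomial with $\Sigma$ finite. If $\alpha^d\ne1$, then $(T_f^\infty)_\alpha\simeq\bigoplus_p(T_p^\infty)_\alpha$. If $\alpha^d=1$ and $I=\bigoplus_p(I_p)_\alpha$, there is an equivariant exact sequence*
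$$0\to\ker(T-\alpha)\to H^n_c(X_t)_\alpha\to I\xrightarrow{\ \partial\ }H_c^{n+1}(F)_\alpha\to H_c^{n+1}(X_t)_\alpha\to0 .$$
*With $\delta_l=\dim\partial(\ker N^l)-\dim\partial(\ker N^{l-1})$, the Jordan form is given by*
$$\#_{l+1}(T_f^\infty)_\alpha=\#_l(T|_I)_\alpha-\delta_l+\delta_{l+1}\qquad(l\ge1),$$
$$\dim H^n(X_t)_\alpha=\chi_\alpha+\beta_\alpha-\sum_l\delta_l+\sum_p\dim(\Phi_p)_\alpha .$$
*If $n=2$, then $\delta_1=\beta_\alpha-\dim H^1(X_t)_\alpha$ and $\delta_l=0$ for $l\ge2$.*

We do not treat polynomials that both violate $(\dagger)$ and have $\dim\Sigma>0$. We also leave open whether $\delta_l$ can be non-zero for $l\ge2$ when $n\ge3$.

## § 2. Proofs

### I. The construction and an exact sequence

Nearby and vanishing cycles are shifted so as to preserve perversity. For a complex $M$ on $\mathbf P^n$ we write $H^j(M)=H^j(\mathbf P^n,M)$.

Let $\gamma:\mathbf C^{n+1}\to\mathbf P^{n+1}\times\mathbf C$ be the graph embedding of $f$. It is affine, so $K=\gamma_!\mathbf C[n+1]$ is perverse. Put $\Psi=\psi_{1/t}K$; this is the meromorphic nearby cycle sheaf with compact supports (cf. [MT], [NT]). It is supported on the hyperplane at infinity $\mathbf P^n$. Let $T$ be its monodromy along a counterclockwise turn of $t$. By proper base change,
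$$H^j(\Psi)=H_c^{n+j}(X_t).\tag{2.1}$$
Poincaré duality and complex conjugation show that the monodromies on $H_c^n(X_t)$ and $H^n(X_t)$ have the same Jordan form. Let $\iota:U\to\mathbf P^n$ be the inclusion.

(2.2) **Proposition:** *For every $f$, the complex $\Phi=\Psi|_{X^\infty}$ is perverse and supported on $\Sigma$. There is an exact sequence*
$$0\to\bigoplus_{\alpha^d=1}\iota_!L_\alpha[n]\to\Psi\to\Phi\to0,$$
*in which $T$ acts on $L_\alpha$ by $\alpha$.*

*Proof:* Let $\tilde f(x_0,x)$ be the homogenization of $f$ and $D$ a small disc. Following [GN], consider
$$\mathcal X'=\{([x_0:x],s)\in\mathbf P^{n+1}\times D:\ \tilde f(sx_0,x)=x_0^d\}.$$
The finite map $([x_0:x],s)\mapsto([sx_0:x],s)$ identifies the fibre over $s\neq0$ with $\overline X_t$, where $t=s^{-d}$. Over $s=0$ it is the cyclic cover $\rho:\{f_d=x_0^d\}\to\mathbf P^n$. Hence $\Psi=\rho_*\psi_sK'$, where $K'$ is $\mathbf C[n+1]$ extended by zero from $\{x_0\ne0\}$.

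The restriction of $K'[-1]$ to $s=0$ is $\mathbf C_F[n]$ extended by zero, which is perverse. So the vanishing cycle triangle is a short exact sequence. Since $\{x_0=0\}=X^\infty\times D$, we have $\phi_sK'=\phi_s\mathbf C_{\mathcal X'}[n+1]$. This is supported on the singular locus of the central fibre, which is $\Sigma$. Now apply $\rho_*$.

Finally, on $\nu^{-1}U$ the sheaf $\Psi[-n]$ consists of the functions on the set of roots $r$ of $r^d=t/f_d(x)$. This gives the action of $T$. $\Box$

### II. Weights

All the sheaves above underlie mixed Hodge modules, or are complex direct summands of such. We call $(M,N)$ *centred at $w$* if $N^i:\mathrm{Gr}^W_{w+i}M\to \mathrm{Gr}^W_{w-i}M$ is an isomorphism for all $i\ge0$. We use the following results of Saito [Sai].

- $\mathrm{Gr}^W$ is exact. Pure modules are semisimple, are self-dual up to a twist, and satisfy hard Lefschetz. Direct images with proper supports do not raise weights, and ordinary direct images do not lower them.
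- $\psi$ is exact and commutes with proper direct images, and $N$ is a morphism $\psi M\to\psi M(-1)$. If $M$ is pure of weight $m$, then $\psi M$ is centred at $m-1$.
- Let $i$ be the inclusion of the zero set of a function and $j$ that of its complement. Then $i^*j_*M=\operatorname{Cone}(N:\psi_1M\to\psi_1M(-1))$. In particular $\ker(j_!M\to j_{!*}M)=\ker N$. The functor $j_{!*}$ preserves purity.

By semisimplicity, $(\mathrm{Gr}^WM,N)$ is a direct sum of *strings* $S\to S\to\dots\to S$, with $S$ simple and the weight dropping by $2$ at each step. By exactness of $\mathrm{Gr}^W$, the sheaf $J_lM$ has one composition factor $S$ for each string of length $l$. The module $M$ is centred at $w$ exactly when each of its strings is.

Fix $\alpha$ and put $w=n-\epsilon$. Let $\alpha^d=1$. The unipotent nearby cycles of $\nu^*L_\alpha$ along $f_d$ are $\psi_{f_d,\alpha}$ of the constant sheaf. This equals $\varphi_\alpha$ if $\alpha\ne1$, while $\varphi_1=\psi_{f_d,1}/\ker N$. The third fact therefore gives
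$$\mathrm{Gr}^W_{w-l}\ \iota_!L_\alpha[n]=P_{\alpha,l}\qquad(l\ge0).\tag{2.3}$$
The only other graded piece is $\mathbf C_{\mathbf P^n}[n]$, which occurs in weight $n$ when $\alpha=1$.

The next lemma is a relative form of the theorem quoted in § 1, b). Its proof adapts the arguments of [DS] and of the appendix to [MT]. For a variety $B$ let $\pi:B\times\mathbf C\to B$ be the projection. Call a perverse sheaf on $B\times \mathbf C$ *horizontal* if it has the form $\pi^*C[1]$, or equivalently if its cohomology sheaves are locally constant on the fibres of $\pi$.

(2.4) **Lemma:** *Let $M$ be a mixed Hodge module on $B\times\mathbf C$ of weights $\le n+1$, and let $\psi=\psi_{1/t}$. If $\alpha=1$, assume $\pi_!M=0$. Then the kernel of $N$ on $\psi_\alpha M$ has weights $\le w$. If $W_nM$ is horizontal, then $\psi_\alpha M$ is centred at $w$.*

*Proof:* Put $M'=W_nM$ and $M''=M/M'$. The functor $\ker N$ is left exact. So $\ker N$ has weights $\le n$ on $\psi M$, and weights $\le n-1$ on $\psi M'$. If $M'$ is horizontal and $\alpha\ne1$, then $\psi_\alpha M=\psi_\alpha M''$. This settles the case $\alpha\ne1$.

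Let $\alpha=1$. The functor $\pi_!$ has perverse amplitude $[0,1]$, and $\pi_*$ has amplitude $[-1,0]$. The triangle $\pi_!M\to\pi_*M\to\operatorname{Cone}(N)$ gives
$$\ker N={}^pH^{-1}\pi_*M,\qquad(\psi_1M/\operatorname{im}N)(-1)={}^pH^0\pi_*M .$$
The module ${}^pH^1\pi_!M''$ is a quotient of ${}^pH^1\pi_!M=0$. By self-duality, ${}^pH^{-1}\pi_*M''=0$. Hence $\ker N={}^pH^{-1}\pi_*M'$ lies in $\psi_1M'$, and it has weights $\le n-1$.

Suppose that $M'$ is horizontal. Then $\ker N=\psi_1M'$, so $\psi_1M/\ker N=\psi_1M''$ is centred at $n$. Thus the strings of length $\ge2$ in $\psi_1M$ are centred at $n-1$. Moreover ${}^pH^0\pi_*M={}^pH^0\pi_*M''$ has weights $\ge n+1$. A string of length $1$ therefore has weight both $\le n-1$ and $\ge n-1$. $\Box$

(2.5) **Lemma:** *If $f$ satisfies $(\dagger)$, then $W_nK$ is horizontal.*

*Proof:* $W_nK$ is the kernel of the map from $K$ to the intersection complex. So it is ${}^pH^{-1}$ of the restriction of $R\gamma_*\mathbf C[n+1]$ to $X^\infty\times\mathbf C$. It suffices to show that this restriction is locally constant in $t$.

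The vector field $v=\overline{\operatorname{grad}f}/|\operatorname{grad}f|^2$ satisfies $df(v)=1$. By $(\dagger)$ we have $|v(x)|=o(|x|)$ on $\{|f|\le R\}$, for every $R$. Following $tv$ for unit time, with $|t|<R$, trivializes $f$ far from the origin and moves each point $x$ by $o(|x|)$, uniformly in $t$. This trivialization and its inverse therefore extend continuously to the closure of the graph, by the identity on $X^\infty\times\{|t|<R\}$. $\Box$

Let $G=\mathrm{Gr}^W\Psi_\alpha$, with the summand $\mathbf C_{\mathbf P^n}[n]$ removed if $\alpha=1$. In that case $G$ is the part supported on $X^\infty$, so it is stable under $N$.

(2.6) **Proposition:** *For every $f$, the kernel of $N$ has weights $\le w$ on $G$ and on $H^n_c(X_t)_\alpha$. If $f$ satisfies $(\dagger)$, both are centred at $w$, and the only other non-zero group $H^j_c(X_t)$ is $H_c^{2n}(X_t)=\mathbf C(-n)$.*

*Proof:* For $G$ take $B=\mathbf P^{n+1}$. If $\alpha\ne1$, apply (2.4) and (2.5) to $K$.

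Let $\alpha=1$. The module $E=\pi_!K$ is $\mathbf C[n+1]$ extended by zero from $\mathbf C^{n+1}$. The adjunction map $K\to\pi^!E$ defines an extension
$$0\to\pi^*E(1)[1]\to\tilde K\to K\to0$$
with $\pi_!\tilde K=0$. The first term is horizontal and has weights $\le n$. So (2.4) applies to $\tilde K$, and $W_n\tilde K$ is horizontal under $(\dagger)$. The composition factors of $E$ are the constant sheaves on $\mathbf P^{n+1}$ and $\mathbf P^n$. Hence $G$ is the part of $\mathrm{Gr}^W\psi_1\tilde K$ supported on $X^\infty$, and the claims about $G$ follow.

For the cohomology take $B$ to be a point and put $M^j={}^pH^jf_!\mathbf C[n+1]$. These modules vanish unless $0\le j\le n$, and $\psi M^j=H_c^{n+j}(X_t)$. The Leray spectral sequence for $H^*_c(\mathbf C^{n+1})$ has two columns. Hence $\pi_!M^j=0$ for $j<n$, and $\pi_!M^n$ is one-dimensional. In particular (2.4) applies to $M^0$.

Assume $(\dagger)$. Let $Q^j$ be the $j$-th perverse direct image on $\mathbf C$ of the pure module $K/W_nK$. By (2.5), the map $M^j\to Q^j$ has constant kernel and cokernel. Thus $Q^j$ is constant for $j<0$, and by duality also for $j>0$. So $M^j$ is constant for $j>0$, which gives the last assertion. Since $Q^0$ is pure of weight $n+1$, the module $W_nM^0$ lies in a constant one and is constant. Now (2.4) completes the proof. $\Box$

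### III. The proof of the Main Theorem

For $M$ on $\mathbf P^n$ put
$$\omega(M)=\sum_{i,j}(-1)^jq^i\dim \mathrm{Gr}^W_{w+i}H^j(M).$$
This is additive in exact sequences. It equals $q^i\langle M\rangle$ if $M$ is pure of weight $w+i$. By (2.1) and (2.6),
$$\omega(\Psi_\alpha)=\sum_l\#_l(T_f^\infty)_\alpha[l]+\epsilon(-1)^nq^{n+1},\qquad\omega(G)=\sum_l[l]\langle J_lG\rangle .$$
For $\alpha=1$ the removed summand has $\omega=(-1)^n([n]+q^{n+1})$. Therefore
$$\sum_l\#_l(T_f^\infty)_\alpha[l]=\sum_l[l]\langle J_lG\rangle+\epsilon(-1)^n[n].\tag{2.7}$$
If $\alpha^d\ne1$, then $\Psi_\alpha=\Phi_\alpha$, and part II follows.

Let $\alpha^d=1$. By (2.2) and (2.3), $\mathrm{Gr}^W\Phi_\alpha$ is the quotient of $G$ by $\bigoplus_lP_{\alpha,l}$. Here $P_{\alpha,l}$ has weight $w-l$ and is killed by $N$. Since $G$ is centred at $w$, the part of $\ker N$ of weight $w-l$ consists of the bottoms of the strings of length $l+1$. Passing to the quotient shortens by one the strings whose bottoms lie in $P_{\alpha,l}$, and leaves the others unchanged. So there are semisimple sheaves $R_l$ with
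$$J_lG=P_{\alpha,l-1}\oplus R_l,\qquad J_l\mathrm{Gr}^W\Phi_\alpha=P_{\alpha,l}\oplus R_l\qquad(l\ge1).\tag{2.8}$$
Eliminating $R_l$, we get
$$\sum_l[l]\langle J_lG\rangle=\sum_l[l]\langle J_l\Phi_\alpha\rangle+\sum_{l\ge0}([l+1]-[l])\langle P_{\alpha,l}\rangle .$$
By hard Lefschetz, $\sum_j(-1)^j\beta^j_{\alpha,l}[j+1]$ equals $\langle P_{\alpha,l}\rangle$, increased by $(-1)^n[n]$ when $(\alpha,l)=(1,0)$. Substitution in (2.7) gives part I. $\Box$

### IV. The proof of Theorem A

Put $k=d-e$. We use the theorem of [BMM] that a Whitney stratification of the zero set of a holomorphic function $g$ on a manifold satisfies Thom's condition $a_g$.

(2.9) **Lemma:** *$f$ is tame and has the same monodromy at infinity as $f_d+f_e$.*

*Proof:* Put $f^\tau=f_d+f_e+\tau(f_{e-1}+\cdots)$ for $0\le\tau\le1$. We claim that $|\operatorname{grad}f^\tau|\ge c|x|^{e-1}$ outside a ball, with $c>0$, uniformly in $\tau$.

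Otherwise there are numbers $r_i\to\infty$ and unit vectors $y_i\to y$ with $r_i^k\,df_d(y_i)\to-df_e(y)$. Then $df_d(y)=0$. By Thom's condition, $df_e(y)$ vanishes on the tangent space to the cone over the stratum through $[y]$. This contradicts transversality.

It follows that $f$ is tame. It also follows that the vector field
$$\partial_\tau-(\partial_\tau f^\tau)\,\overline{\operatorname{grad}f^\tau}/|\operatorname{grad}f^\tau|^2$$
is bounded where $|f^\tau|$ is large. It preserves the value of $f^\tau$, so its flow identifies the fibrations at infinity. $\Box$

From now on $f=f_d+f_e$.

(2.10) **Lemma:** *The stalks of $\Phi$ vanish on $Y$.*

*Proof:* Let $p\in\Sigma\cap Y$, and let $g$ and $z$ be the dehomogenizations of $f_d$ and $f_e$ near $p$. By transversality and Thom's second isotopy lemma, there are topological coordinates $(y,z)$ on $(\mathbf P^n,p)$ in which $g=g_0(y)$, with $g_0=g|_Y$.

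In these coordinates $\mathcal X'$ is $g_0(y)+s^kz\,x_0^k=x_0^d$. This is the pull-back of the family $g_0(y)+b\,x_0^k=x_0^d$ by $b=s^kz$. The Milnor fibre of $s$ is therefore the part of the latter family that lies in a Milnor ball and over a small disc in the $b$-line. That set is contractible. $\Box$

(2.11) **Proposition:** *On $\Omega=\{f_e\ne0\}\subset\mathbf C^{n+1}$ one has*
$$\nu^*J_l\Phi_\alpha[1]\simeq\bigoplus_{\lambda^k=\alpha^{-e}}J_l\varphi_\lambda\otimes f_e^*\mathcal K_{\lambda/\alpha}.$$

*Proof:* We use a sheaf version of the retraction onto a star in [GN, § 2, II]. Transversality is not needed here.

Project $\overline X_t$ to $\mathbf P^n$ from the origin. Up to the shift by $n+1$, this presents $\nu^*\Psi[1]$ as the nearby cycles at $t=\infty$ of $r_!\mathbf C_Z$, where
$$Z=\{(x,x_0,t): x\in\Omega,\ x_0\ne0,\ f_d(x)=tx_0^d-f_e(x)x_0^k\},\qquad r(x,x_0,t)=(x,t).$$
Put $\sigma=tx_0^e/f_e(x)$. Let $\Lambda\subset Z$ be the closed subset where $\sigma\in(0,1]$, and let $\Lambda'\subset\Lambda$ be the open subset where $\sigma>k/d$.

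*Step 1. The maps $\mathbf C_Z\to\mathbf C_\Lambda\leftarrow\mathbf C_{\Lambda'}$ induce isomorphisms on nearby cycles along $\{f_d=0\}$.*

By homogeneity we may work on the slice $f_e=1$. Let $g$ be the restriction of $f_d$ to it, and let $B$ be a closed Milnor ball at a zero of $g$. On a small closed disc $D$, the complex $\mathcal M=Rg_*\mathbf C_B$ is locally constant away from $0$.

Fix a large $t$ and put $h(x_0)=tx_0^d-x_0^k$. The cohomology of $r_!\mathbf C_Z$ on $(B\cap g^{-1}D)\times\{t\}$ is that of $h^*\mathcal M$ on the disc $h^{-1}(D)$, relative to $x_0=0$. The zeros of $h$ are $0$ and the $e$ roots $\zeta$ of $t\zeta^e=1$. So $h^*\mathcal M$ is locally constant outside the star $\bigcup_\zeta[0,\zeta]$, and restriction to this star is an isomorphism on cohomology. This restriction is the first map.

The cone of the second map is a sum of compactly supported cohomologies of half-open segments $(0,(k/d)^{1/e}\zeta]$, with constant coefficients. These vanish. Thus both cones are acyclic on $(B\cap g^{-1}D)\times\{t\}$ for all large $t$. By proper base change their nearby cycles vanish.

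*Step 2. The nearby cycles of $\mathbf C_{\Lambda'}$.*

On $\Lambda'$ write $x_0=\sigma^{1/e}\zeta$. Then $f_d=-f_e\zeta^k\sigma^{k/e}(1-\sigma)$. On $[k/d,1]$ the function $\sigma^{k/e}(1-\sigma)$ decreases from some $c>0$ to $0$. Hence
$$\Lambda'\simeq\{(x,\zeta):f_d(x)\in[0,1)\cdot u\},\qquad u=-cf_e(x)\zeta^k,\quad t=f_e(x)\zeta^{-e}.$$

On $\Omega\times\mathbf C^*_u$ consider the sheaf $\mathbf C_{\{f_d\in[0,1)u\}}$. It is the kernel of $\mathbf C_{\{f_d\in[0,1]u\}}\to\mathbf C_{\{f_d=u\}}$. At $u=0$ this arrow becomes the specialization map from $\mathbf C_{\{f_d=0\}}$ to the nearby cycles of $f_d$. So the nearby cycles of the kernel, shifted by $n+1$, are $\varphi$ with its usual monodromy $A$.

Regard nearby cycles as complexes on the boundary $\{f_d=0\}\times S^1$ of the real blow-up. The maps $(x,\zeta)\mapsto(x,u)$ and $(x,\zeta)\mapsto(x,1/t)$ extend to finite coverings of the real blow-ups. Thus $\nu^*\Phi[1]$ is obtained from $\varphi$ by pulling back along the first map and pushing forward along the second.

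In particular $T^e=A^{-k}$. The two nilpotent logarithms are therefore proportional, and we may apply $J_l$ before these two exact operations. The pull-back of $J_l\varphi_\lambda\otimes u^*\mathcal K_\lambda$ is $J_l\varphi_\lambda\otimes f_e^*\mathcal K_\lambda\otimes\zeta^*\mathcal K_{\lambda^k}$. Since $\zeta^e=f_e/t$, its direct image is
$$\bigoplus_{\alpha^{-e}=\lambda^k}J_l\varphi_\lambda\otimes f_e^*\mathcal K_{\lambda/\alpha}\otimes t^*\mathcal K_\alpha .\qquad\Box$$

Let $\kappa:\mathbf P^n-Y\to\mathbf P^n$ be the inclusion. It is affine, so $\kappa_!$ is exact. By (2.10) and (2.11), $J_l\Phi_\alpha=\bigoplus_\lambda\kappa_!M_\lambda$, where $M_\lambda$ is the descent of the summand indexed by $\lambda$. Its Euler characteristic is $c_l(\lambda)$.

*The case $\lambda\ne\alpha$.* By transversality, near a point of $Y$ each composition factor of $M_\lambda$ is an external product of a sheaf on $Y$ with $\mathcal K_{\lambda/\alpha}[1]$. So $\kappa_!$ and $R\kappa_*$ agree on it. Its extension is then simple, and by Artin vanishing it has cohomology only in degree $0$. Hence $\langle\kappa_!M_\lambda\rangle=c_l(\lambda)$.

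*The case $\lambda=\alpha$.* This occurs exactly when $\alpha^d=1$. Then $M_\alpha=\kappa^*P$ with $P=P_{\alpha,l}$. By transversality $P_Y=P|_Y[-1]$ is pure, and there is an exact sequence $0\to P_Y\to\kappa_!\kappa^*P\to P\to0$. Weak Lefschetz gives $H^{-j}(P_Y)=H^{-j-1}(P)$ for $j\ge1$. Together with hard Lefschetz this yields
$$\langle P_Y\rangle=v-\sum_j(-1)^j\beta^j_{\alpha,l}[j]$$
for some integer $v$. Evaluating at $q=1$ determines $v$, and we obtain
$$\langle\kappa_!M_\alpha\rangle=c_l(\alpha)+\sum_j(-1)^j\beta^j_{\alpha,l}\bigl([j+1]-[j]-1\bigr).$$

Insert both cases in the Main Theorem, and use the identity $[l+1][j+1]-[l][j]=[l+j+1]$. The result is
$$\sum_m\#_m(T_f^\infty)_\alpha[m]=\sum_{l\ge1}\ \sum_{\lambda^k=\alpha^{-e}}c_l(\lambda)[l]+\sum_{l,j\ge0}(-1)^j\beta^j_{\alpha,l}\bigl([l+j+1]-[l]\bigr).$$
Comparing coefficients of $[m]$ gives Theorem A. $\Box$

### V. The proofs of the Corollary and of Theorem B

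Let $\Sigma$ be finite. For $\alpha^d\neq1$, Theorem B follows from (2.1) and (2.2). So let $\alpha^d=1$.

For $l\ge1$ the sheaf $P_{\alpha,l}$ has finite support and dimension $\sum_p\#_l(T_p)_\alpha$. Hence, for $\alpha\ne1$ and $j\ge1$, (2.3) identifies $H_c^{n+j}(F)_\alpha$ with $H^j(P_{\alpha,0})$. For $\alpha=1$ and $1\le j<n$, it identifies this group with $H^j(P_{1,0})/H^{n-1+j}(\mathbf P^n)$. In particular
$$H_c^{n+1}(F)_\alpha\ \text{ is pure of weight } w+1.\tag{2.12}$$

The fibre $F$ is $(n-2)$-connected [KM]. So $\beta^1_{\alpha,0}=\beta_\alpha$, and $\beta^j_{\alpha,0}=0$ for $j\ge2$. Taking Euler characteristics in (2.3) gives
$$\beta^0_{\alpha,0}=\chi_\alpha+2\beta_\alpha-\sum_p\#(T_p)_\alpha.$$
The Corollary now follows from the Main Theorem, and (2.8) shows that $\Delta_l=\dim R_l\ge0$.

We turn to Theorem B, so $(\dagger)$ is no longer assumed. Put $H=H_c^n(X_t)_\alpha$, and let $\mathcal N$ be the kernel of $N$ on $\Psi_\alpha$. Then $I=\Psi_\alpha/\mathcal N$, and we have an exact sequence
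$$0\to H^0(\mathcal N)\to H\to I\to H^1(\mathcal N)\to H_c^{n+1}(X_t)_\alpha\to0 .$$
We must identify the two terms involving $\mathcal N$.

The quotient $\mathcal N/\iota_!L_\alpha[n]$ has finite support, and its weights are $\le w$ by (2.6). By (2.12), its connecting map to $H_c^{n+1}(F)_\alpha$ vanishes. Hence $H^1(\mathcal N)=H_c^{n+1}(F)_\alpha$.

On $H$ the map $N$ factors as $H\to I\to H(-1)$. The kernel of the second arrow is a quotient of $H^{-1}(\mathcal C)$, where $\mathcal C=\Psi_\alpha(-1)/I$. The graded pieces of $\mathcal C$ with finite support have no $H^{-1}$. The others have weights $\ge w+2$, by (2.2) and (2.3). So this kernel has weights $\ge w+1$. But $\ker(N|_H)$ has weights $\le w$ by (2.6), and therefore maps to zero in $I$. Hence $H^0(\mathcal N)=\ker(N|_H)$, which proves the exact sequence.

Consequently $H/\ker N\simeq\ker\partial$. By the definition of $\delta_l$, the space $\ker\partial$ has $\delta_l$ fewer blocks of size $\ge l$ than $I$. This gives the formula for $\#_{l+1}$. The formula for $\dim H$ follows from the cohomology sequence of (2.2), since $\dim H_c^{n+1}(X_t)_\alpha=\beta_\alpha-\sum_l\delta_l$.

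Finally let $n=2$. The composition factors of $\Psi_\alpha$ with finite support come from the cohomology of Milnor fibres, so they have weights $\ge0$. Thus $I\subset\Psi_\alpha(-1)$ has weights $\ge2>w-1$, and $N$ kills $\mathrm{Gr}^W_{w+1}I$. By (2.12) and exactness of $\mathrm{Gr}^W$ we get $\partial(\ker N)=\partial I$. This is the last assertion. $\Box$

## § 3. Examples

*I. Hyperplane arrangements.*

Let $f_d$ be a product of linear forms, and let $f_{d-1}$ be general. Let $\mu_r$ be the sum of the absolute values of the Möbius function over the edges of codimension $r$ in $\mathbf P^n$. By the Orlik–Solomon resolution of $\iota_!\mathbf C_U$, the sheaf $P_{1,l}$ is a sum of $\mu_{l+1}$ shifted constant sheaves on linear spaces of codimension $l+1$. Theorem A gives
$$\#_n(T_f^\infty)_1=b_n(U),\qquad\#_m(T_f^\infty)_1=\mu_{m+1}\,\frac{(d-2)^{n-m}+(-1)^{n-m}(d-2)}{d-1}\quad(m<n).$$
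So the unipotent part of the monodromy is combinatorial, for every arrangement.

For $f=x_1x_2x_3x_4+f_3$, the eigenvalue $1$ has one block of size $3$ and twelve of size $1$. Each primitive cube root of unity has four blocks of size $2$ and six of size $1$. There are no other eigenvalues.

*II. A gap below the leading form.*

Let $f=f_d+f_{d-k}+\cdots$, with $k<d$ and $f_{d-k}$ nowhere zero on $\Sigma$. This is the class studied in [GLM]. For $\alpha^d\ne1$, Theorem A gives
$$\#_l(T_f^\infty)_\alpha=\sum_p\ \sum_{\lambda^k=\alpha^{k-d}}\#_l(T_p)_\lambda .$$
For $\alpha^d=1$, the formulas of the Corollary hold with
$$\Delta_l=\sum_p\ \sum_{\zeta^k=1,\ \zeta\ne1}\#_l(T_p)_{\zeta\alpha}.$$

Take a plane sextic with six cusps, $k=3$ and $\alpha=e^{\pi i/3}$. There are $9+2\beta_\alpha$ blocks of size $1$ and $6-\beta_\alpha$ blocks of size $2$. By Zariski's computation, $\beta_\alpha$ is $1$ if the cusps lie on a conic and $0$ otherwise.

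*III. The role of $(\dagger)$.*

The polynomial $f=xyz+x+y$ has no critical points, and $\Sigma$ consists of three nodes. Since $\chi(X_t)=2$ and $\chi(F)=0$, (2.2) gives $\dim\Phi=2$. By (2.11), each of the two nodes where $x+y\neq0$ contributes one dimension, with eigenvalue $1$.

The non-zero defects for $\alpha=1$ are $\beta^1_{1,0}=2$ and $\beta^0_{1,1}=3$. So the right side of the Main Theorem equals $[2]-[1]$, which is not a Jordan type. Hence $(\dagger)$ cannot simply be dropped from the Main Theorem. This polynomial is covered by Theorem B.

## References

[BMM] J. Briançon, P. Maisonobe, M. Merle, *Localisation de systèmes différentiels, stratifications de Whitney et condition de Thom*, Invent. Math. 117 (1994).

[Br] S. A. Broughton, *Milnor numbers and the topology of polynomial hypersurfaces*, Invent. Math. 92 (1988).

[DS] A. Dimca, M. Saito, *Monodromy at infinity and the weights of cohomology*, Compositio Math. 138 (2003).

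[GLM] S. M. Gusein-Zade, I. Luengo, A. Melle-Hernández, *On the zeta-function of a polynomial at infinity*, Bull. Sci. Math. 124 (2000).

[GN] R. García López, A. Némethi, *On the monodromy at infinity of a polynomial map, II*, Compositio Math. 115 (1999); alg-geom/9602009.

[GN2] R. García López, A. Némethi, *Hodge numbers attached to a polynomial map*, Ann. Inst. Fourier 49 (1999).

[KM] M. Kato, Y. Matsumoto, *On the connectivity of the Milnor fiber of a holomorphic function at a critical point*, in: Manifolds, Tokyo 1973.

[MT] Y. Matsui, K. Takeuchi, *Monodromy at infinity of polynomial maps and Newton polyhedra* (with an appendix by C. Sabbah), arXiv:0912.5144.

[NT] T. T. Nguyen, K. Takeuchi, *Meromorphic nearby cycle functors and monodromies of meromorphic functions*, arXiv:1909.01809.

[Sab] C. Sabbah, *Hypergeometric periods for a tame polynomial*, Port. Math. 63 (2006).

[Sai] M. Saito, *Modules de Hodge polarisables*, Publ. RIMS 24 (1988); *Mixed Hodge modules*, Publ. RIMS 26 (1990).

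[St] A. Stapledon, *Formulas for monodromy*, arXiv:1405.5355.

[TT] K. Takeuchi, M. Tibăr, *Monodromies at infinity of non-tame polynomials*, arXiv:1208.4584.
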